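\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Po}{\operatorname{P}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem1}{Theorem 1}
\newtheorem*{Theorem2}{Theorem 2}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Rings defined by general forms]{Poincar\'e series and Yoneda algebras\\ of rings defined by general forms}
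\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an artinian quotient of a polynomial ring of characteristic zero by general forms. Under a mild condition on the degrees, we prove that all finitely generated $R$-modules have rational Poincar\'e series, with a common denominator, and that the Yoneda algebra of $R$ is finitely generated. The proof does not need the Hilbert function of $R$, which is unknown in most cases. For $r$ forms of degree $d$ in a fixed number $e\ge 5$ of variables, the condition holds for all but finitely many pairs $(d,r)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero, set $Q=k[x_1,\dots,x_e]$, and let $R=Q/I$ be an artinian ring defined by forms $f_1,\dots,f_r$ of degrees $2\le d_1\le\dots\le d_r$. The {\it Poincar\'e series} of a finitely generated $R$-module $M$ is
$$\Po^R_M(z)=\sum_{i\ge 0}\dim_k\Tor_i^R(M,k)\,z^i\,.$$
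Anick \cite{Anick} showed that $\Po^R_k(z)$ can be irrational, and Roos \cite{Roos} showed that the Yoneda algebra $\Ext_R(k,k)$ need not be finitely generated. One would like to know whether such behavior is typical or exceptional.

Much is known for rings with general socle. Compressed Gorenstein rings of socle degree other than $3$ have rational Poincar\'e series, by Rossi and \c Sega \cite{RS}. Kustin, \c Sega and Vraciu \cite{KSV} obtained the same for compressed level algebras of odd socle degree at least $5$. Hoffmeier and \c Sega \cite{HS} proved that the Yoneda algebra of a compressed Gorenstein ring of even socle degree is generated in degrees $1$ and $2$.

Less is known for rings with general equations. Besides complete intersections, Golod rings and rings with $e\le 3$ (see \cite{AKM}), the results concern quadrics. Fr\"oberg and L\"ofwall \cite{FL} showed that $r\ge (e^2+2e)/4$ general quadrics define a Koszul algebra. Rationality for $e+1$ general quadrics was recently proved by Diethorn et al.\ \cite{Seven}. For $r\ge e+2$ even the Hilbert function of $R$ is in general unknown; it is the subject of Fr\"oberg's conjecture \cite{Fr}.

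We show that this difficulty can be bypassed. Let $s$ be the largest integer with $R_s\ne 0$, and let $\delta$ be the least degree of a syzygy of $f_1,\dots,f_r$ that is not a combination of Koszul syzygies.

\begin{Theorem1}
Let $f_1,\dots,f_r$ be general forms that minimally generate $I$. Assume that there is no pair $i<j$ with $\delta<2d_i$ and $d_i+d_j\le s+2$. The following then hold:
\begin{enumerate}[\quad\rm(1)]
\item The Poincar\'e series of all finitely generated $R$-modules are rational, and they have a common denominator.
\item The algebra $\Ext_R(k,k)$ is finitely generated.
\item The subalgebra $\pi^{\ge 3}(R)$ of the homotopy Lie algebra of $R$ is free.
\end{enumerate}
\end{Theorem1}

The hypothesis holds whenever $\delta\ge 2d_{r-1}$, however large $s$ may be. Fr\"oberg's conjecture implies that it can fail only when two of the degrees are equal to $s/2+1$; see Corollary \ref{cor}. The next result is unconditional. Set $q_j=\dim_kQ_j$ and $\Sigma=\sum_{i=1}^r(d_i-1)$.

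\begin{Theorem2}
Let $f_1,\dots,f_r$ be general forms, with $r\ge e$. When they all have degree $d$, the conclusions of Theorem {\rm 1} hold in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $e\ge 5$, $r$ is arbitrary, and $d$ exceeds a bound that depends only on $e$;
\item $r\le\dfrac{e-1}{e+d-1}\cdot\dfrac{q_{2d-1}}{q_{d-1}}$ \ or \ $r\ge \dfrac{q_{2d-2}}{q_{d-2}}+\dfrac{q_{2d-2}}{q_d}$;
\item $d=2$ and $r\le (e+1)(e+2)/6$.
\end{enumerate}
For arbitrary degrees, they hold in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{3}
\item $\Sigma\ge 5(r-e)d_r$;
\item $r=e+1$, and $\Sigma=4(d_i-1)$ for at most one index $i$.
\end{enumerate}
\end{Theorem2}

In the upper range of (2), and for $r\ge 2^{e-1}$ in (1), the ring is Golod for degree reasons. The substance lies in the smaller values of $r$. There, as soon as $r\ge e+2$, the ring $R$ is not the target of a Golod homomorphism from a complete intersection, so the usual route to rationality is closed; see Remark \ref{noci}. We do not settle all values of $r$ between the two bounds in (2); see Remark \ref{open}.

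The proof has two ingredients. One is a criterion for $\pi^{\ge3}(R)$ to be free, valid for any homogeneous ideal. In its simplest form, it asks that the product of any two entries of syzygies of $f_1,\dots,f_r$ lie in $I$. It extends the criterion of Herzog and Huneke \cite{HH} for Golod rings. The other is that, for general forms, the entries of syzygies have large annihilators in $R$.

Section 1 collects background. The criterion is established in Section 2. We deduce Theorem 1 in Section 3, and Theorem 2 in Section 4.

\section{Preliminaries}

In what follows $k$ has characteristic zero, $\fn$ is the ideal $(x_1,\dots,x_e)$ of $Q$, and $R=Q/I$ with $I=(f_1,\dots,f_r)$. We set $\fm=\fn/I$. Complexes carry a homological degree, written $|\ |$, and an internal degree. For a set $X$ of variables, $Q[X]$ is the free graded-commutative $Q$-algebra on $X$.

\begin{chunk}\textit{Syzygies.}\label{syz}
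For each $j$ consider the map
$$\mu_j\colon\bigoplus_{i=1}^rQ_{j-d_i}\to Q_j\,,\qquad (g_1,\dots,g_r)\mapsto\sum g_if_i\,.$$
A {\it syzygy of degree $j$} is an element of $\Ker\mu_j$. The number $\delta$ is the least internal degree in which the Koszul homology $\HH_1(f_1,\dots,f_r;Q)$ is nonzero, with $\delta=\infty$ for a regular sequence. The entries of a syzygy of degree less than $\delta$ lie in $I$.
\end{chunk}

\begin{chunk}\textit{The homotopy Lie algebra.}\label{model}
We refer to \cite[\S 7.2 and \S 10.2]{IFR}. Assume that the $f_i$ minimally generate $I$. The {\it minimal model} of $R$ is a quasi-isomorphism of DG algebras $A=Q[X]\to R$ with $\partial(X)\subseteq(\fn,X)^2$. The variables have positive homological and internal degrees, and there are finitely many in each homological degree. Those of homological degree $1$ are $X_1,\dots,X_r$, with $\partial X_i=f_i$.

The Yoneda algebra is the universal enveloping algebra of a graded Lie algebra $\pi^*(R)$. One has $\dim_k\pi^1(R)=e$, and for $i\ge1$ the space $\pi^{i+1}(R)$ is dual to the span of the variables of homological degree $i$. Up to sign, the bracket of $\pi^{\ge2}(R)$ is dual to the quadratic part of the differential of $k\otimes_QA$.
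\end{chunk}

\begin{chunk}\textit{Algebras with trivial multiplication.}\label{trivial}
Let $F=k[X']$ be a DG algebra with $\partial(X')\subseteq (X')^2$, on variables of positive degree, finitely many in each degree. As above, the quadratic part of $\partial$ defines a Lie algebra $L$ on the shifted dual of $kX'$. Taking linear parts of cycles gives a map $\eta\colon\HH_{\ge1}(F)\to kX'$.

Assume that $F$ is linked by quasi-isomorphisms of DG algebras to an algebra $k\oplus H$ with zero differential and $H^2=0$. Then $L$ is free, and the dual of $\eta$ induces an isomorphism
\begin{equation}\label{hurewicz}
L/[L,L]\cong\HH_{\ge1}(F)^*
\end{equation}
that lowers degrees by $1$. Indeed, the minimal model of $k\oplus H$ is the Chevalley--Eilenberg algebra of a free Lie algebra. Both assertions are clear for this model, and minimal models are unique up to isomorphism. See also \cite{AvGolod}.
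\end{chunk}

\begin{chunk}\textit{Generalized Golod rings.}\label{gg}
Avramov \cite{AvRat} proved the following. If the homotopy Lie algebra of a local ring contains a free Lie subalgebra of finite codimension, then the Poincar\'e series of all finitely generated modules over that ring are rational, with a common denominator.
\end{chunk}

\begin{chunk}\textit{General forms.}\label{general}
A statement holds for {\it general} forms if it holds on a nonempty Zariski open subset of $\prod_i Q_{d_i}$. Let $r\ge e$. We always require that $f_1,\dots,f_e$ be a regular sequence, and that each $\mu_j$ have the largest rank attained by forms of the given degrees. The first requirement makes $\mu_j$ surjective for $j>\Sigma$, so only finitely many open conditions are involved. We use three known facts.
\begin{enumerate}[\quad\rm(1)]
\item For general forms of one degree $d$, the map $\mu_{d+1}$ is injective or surjective; see Hochster and Laksov \cite{HL}.
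\item For $r=e+1$, the forms $x_1^{d_1},\dots,x_e^{d_e},(x_1+\dots+x_e)^{d_{r}}$ satisfy
$$2s<\Sigma+1<2\delta\,.$$
This follows from the strong Lefschetz property of monomial complete intersections, due to Stanley \cite{St}. By semicontinuity, $e+1$ general forms satisfy the same inequalities.
\item Fr\"oberg's conjecture is equivalent to the assertion that general forms are {\it semi-regular}: multiplication by $f_i$ on $Q/(f_1,\dots,f_{i-1})$ is injective or surjective in each degree, for each $i$; see Pardue \cite{Pa}.
\end{enumerate}
\end{chunk}

\section{A criterion for generalized Golod rings}

In this section $f_1,\dots,f_r$ are arbitrary forms of degree at least $2$ that minimally generate $I$. We fix an integer $c$ with $0\le c\le r$. Let $J$ be the ideal of $Q$ generated by the first $c$ entries of all syzygies, and let $\Delta_j$ be the ideal generated by the partial derivatives of $f_j$.

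\begin{theorem}\label{criterion}
Assume that the following inclusions hold:
\begin{enumerate}[\quad\rm(a)]
\item $J^2\subseteq I$;
\item $J\Delta_j\subseteq I$ for all $j>c$;
\item $\Delta_i\Delta_j\subseteq I$ for all $j>i>c$.
\end{enumerate}
The Lie algebra $\pi^{\ge3}(R)$ is then free, and $\Ext_R(k,k)$ is finitely generated.
\end{theorem}

For $c=r$ the only condition is $J^2\subseteq I$. The case $c=0$ is essentially that of \cite{HH}, which rests on Herzog's description \cite{He} of Koszul cycles by Jacobians. We extend that description to a Koszul complex in place of $Q$.

\begin{chunk}\label{setup}
Let $A$ be the minimal model of $R$, and let $E=Q[X_1,\dots,X_c]\subseteq A$ be the Koszul complex on $f_1,\dots,f_c$. Write $A=E[X']$, where $X'$ is the set of the remaining variables. Set
$$T=E[Y_1,\dots,Y_e,Z_1,\dots,Z_c]\,,\qquad |Y_l|=1\,,\quad |Z_i|=2\,,$$
where $Y_l$ has internal degree $1$ and $Z_i$ has internal degree $d_i$. Let $D$ be the $k$-linear derivation of $T$ of homological degree $1$ given by
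$$Dx_l=Y_l\,,\qquad DX_i=Z_i\,,\qquad DY_l=0=DZ_i\,.$$
Extend the differential of $E$ to $T$ by
$$\partial Y_l=x_l\,,\qquad \partial Z_i=d_iX_i-Df_i\,.$$
Euler's formula gives $\partial^2=0$. Checking on the variables, one finds $D^2=0$ and
\begin{equation}\label{euler}
(\partial D+D\partial)(y)=wy\qquad\text{for $y\in T$ of internal degree $w$.}
\end{equation}
Hence $T\to k$ is a quasi-isomorphism. As $A$ and $T$ are semifree over $E$, we obtain quasi-isomorphisms of DG algebras
\begin{equation}\label{zigzag}
F=k[X']\xleftarrow{\ \simeq\ }T\otimes_EA\xrightarrow{\ \simeq\ }T\otimes_ER=R[Y,Z]=B\,.
\end{equation}
\end{chunk}

\begin{lemma}\label{cycles}
Let $\mathcal J$ be the ideal of $B$ generated by the elements $Df_j$ with $j>c$ and the elements $\sum_{i\le c}g_iZ_i$, where $(g_1,\dots,g_r)$ is a syzygy. Every class in $\HH_{\ge1}(B)$ is represented by a cycle in $\mathcal J$.
\end{lemma}

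\begin{proof}
The monomials $u$ in the variables $X'$ form a basis of $A$ over $E$. Each $\partial u$ is an $E$-linear combination of monomials $v$ with $|v|<|u|$. Let $a_u\in E$ be the coefficient of the monomial $1$ in $\partial u$.

By \eqref{zigzag}, a bihomogeneous class in $\HH_{\ge1}(B)$ is the image of a bihomogeneous cycle
$$y=\sum_uy_uu\in T\otimes_EA\,,\qquad y_u\in T\,.$$
We first modify $y$ by boundaries so that $Dy_u=0$ for all $u$. Only the finitely many monomials with $|u|\le|y|$ can occur, and we treat them in order of decreasing homological degree. If $y_u$ has internal degree $0$, then $y_u\in k$ and there is nothing to do. If it has internal degree $w>0$, replace $y$ with
$$y-w^{-1}\partial\big((Dy_u)u\big)\,.$$
By \eqref{euler}, the new coefficient of $u$ is $w^{-1}D\partial y_u$, which is killed by $D$. The only other coefficients that change belong to monomials $v$ with $|v|<|u|$.

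Now the coefficient of $1$ in the equation $\partial y=0$ gives $\partial y_1=\sum_{u\ne1}\pm y_ua_u$. Let $w$ be the internal degree of $y$; it is positive, since $|y|\ge1$. Applying $D$ and using \eqref{euler}, we get
$$wy_1=D\partial y_1=\sum_{u\ne1}\pm\, y_u\,Da_u\,.$$
The image of $y$ in $B$ is that of $y_1$. It thus suffices to show that each $Da_u$ maps into $\mathcal J$. Note that $X_1,\dots,X_c$ map to zero in $B$.

If $|u|=1$, then $u=X_j$ with $j>c$, and $Da_u=Df_j$.

If $|u|=2$, then $\partial u=\sum_{i=1}^rg_iX_i$, and $\partial^2u=0$ shows that $(g_1,\dots,g_r)$ is a syzygy. Hence $a_u=\sum_{i\le c}g_iX_i$, and $Da_u$ maps to $\sum_{i\le c}g_iZ_i$.

If $|u|\ge3$, then $a_u\in(X_1,\dots,X_c)^2$, so $Da_u$ maps to zero.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{criterion}}]
We have $(Df_j)^2=0$, because $Df_j$ has odd degree. All other products of two generators of $\mathcal J$ vanish in $B$ by (a), (b) and (c). Thus $\mathcal J^2=0$.

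By Lemma \ref{cycles}, there is a graded vector space $H\subseteq\mathcal J$ of cycles that maps isomorphically onto $\HH_{\ge1}(B)$. Since $H^2=0$ and $\HH_0(B)=k$, the inclusion $k\oplus H\to B$ is a quasi-isomorphism of DG algebras. By \eqref{zigzag} and \ref{trivial}, the Lie algebra $L$ of $F$ is free.

Since $F=(k\otimes_QA)/(X_1,\dots,X_c)$, the description in \ref{model} identifies $L$ with the subalgebra of $\pi^{\ge2}(R)$ consisting of the functionals that vanish on $X_1,\dots,X_c$. It contains $\pi^{\ge3}(R)$. Graded subalgebras of free Lie algebras are free, see \cite[\S21]{FHT}, and the first assertion follows.

For the second one we use Gulliksen's operators \cite{Gu}. Let $\Lambda$ be the exterior algebra $k[X_1,\dots,X_c]$, so that $k\otimes_QA=\Lambda\otimes_kF$ as graded algebras. For $v\in F$ write
$$\partial(1\otimes v)\equiv 1\otimes\partial_Fv+\sum_{i\le c}X_i\otimes\theta_i(v)\pmod{(X_1,\dots,X_c)^2}\,.$$
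Each $\theta_i$ is a derivation of $F$ of degree $-2$ that commutes with $\partial_F$ and preserves the ideal $(X')$. Let $\chi_i\in\pi^2(R)$ be dual to $X_i$. By \ref{model}, the linear part of $\theta_i$ is dual, up to sign, to the operator $[\chi_i,-]$ on $L$. Therefore \eqref{hurewicz} carries $[\chi_i,-]$ to $\pm\theta_i^*$.

The DG $\Lambda$-module $k\otimes_QA$ is semifree, so
$$\HH(F)^*=\Ext_\Lambda(k\otimes_QA,k)\,.$$
This is a module over $\Ext_\Lambda(k,k)$, a polynomial ring on $c$ variables of degree $2$. The $i$th variable is the class of the extension $0\to kX_i\to k[X_i]\to k\to0$, and it acts by the connecting map $\pm\theta_i^*$. The homology of $k\otimes_QA$ is the finite dimensional space $\Tor^Q(k,R)$. Hence $k\otimes_QA$ is built from shifts of $k$ by finitely many extensions in the derived category, and $\HH(F)^*$ is finitely generated over the noetherian ring $\Ext_\Lambda(k,k)$.

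Consequently, $L/[L,L]$ is spanned by finitely many elements together with their iterated brackets with $\chi_1,\dots,\chi_c$. These finitely many elements, the $\chi_i$, and a basis of $\pi^1(R)$ generate $\pi^*(R)$. They therefore generate $\Ext_R(k,k)$.
\end{proof}

\begin{remark}
Under the hypotheses of the theorem, the Poincar\'e--Birkhoff--Witt theorem and \eqref{hurewicz} give
$$\Po^R_k(z)=\frac{(1+z)^e}{(1-z^2)^c\big(1-\sum_{i\ge1}\dim_k\HH_i(B)\,z^{i+1}\big)}\,.$$
The denominator is a polynomial, by the finite generation of $\HH(F)^*$.
\end{remark}

\section{Rings defined by general forms}

This section contains the proof of Theorem 1, which appears below as Theorem \ref{main}. Generality enters only through the next lemma. It is the usual first order condition at a point of largest rank in a linear space of matrices.

\begin{lemma}\label{ann}
If $f_1,\dots,f_r$ are general and $r\ge e$, then every syzygy $(g_1,\dots,g_r)$ satisfies $g_i\fn^{d_i}\subseteq I$ for all $i$.
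\end{lemma}

\begin{proof}
Let $g=(g_1,\dots,g_r)$ have degree $j$, and suppose that $g_ih\notin I$ for some $h\in Q_{d_i}$. For $\tau\in k$, let $\mu^\tau$ be the map obtained from $\mu_j$ by replacing $f_i$ with $f_i+\tau h$. Choose $v_1,\dots,v_p$ whose images under $\mu_j$ form a basis of $I_j$. The elements
$$\mu^\tau(v_1),\ \dots,\ \mu^\tau(v_p),\ g_ih$$
are linearly independent for $\tau=0$, hence also for some $\tau\ne0$. Since $\mu^\tau(g)=\tau g_ih$, they all lie in the image of $\mu^\tau$. This contradicts the maximality of the rank of $\mu_j$.
\end{proof}

\begin{theorem}\label{main}
Let $f_1,\dots,f_r$ be general forms that minimally generate $I$, with $r\ge e$. Assume that no pair $i<j$ satisfies both $\delta<2d_i$ and $d_i+d_j\le s+2$. The following hold:
\begin{enumerate}[\quad\rm(1)]
\item The series $\Po^R_M(z)$, for all finitely generated $R$-modules $M$, are rational with a common denominator.
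\item $\Ext_R(k,k)$ is finitely generated.
\item $\pi^{\ge3}(R)$ is free.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be the number of indices $i$ with $2d_i\le\delta$. We verify the conditions of Theorem \ref{criterion}.

(a) Let $g$ and $g'$ be syzygies and let $i,j\le c$. If $g'$ has degree less than $\delta$, then $g'_j\in I$. Otherwise $g'_j$ has degree at least $\delta-d_j\ge d_i$, and Lemma \ref{ann} gives $g_ig'_j\in I$.

(b) If $i\le c<j$, then $d_i<d_j$, so $\Delta_j\subseteq\fn^{d_i}$. Lemma \ref{ann} gives $g_i\Delta_j\subseteq I$.

(c) If $c<i<j$, then $\delta<2d_i$, so $d_i+d_j-2>s$ by hypothesis. Therefore $\Delta_i\Delta_j\subseteq\fn^{s+1}\subseteq I$.

This proves (2) and (3). Since $\pi^{\ge3}(R)$ has finite codimension in $\pi^*(R)$, statement (1) follows from \ref{gg}.
\end{proof}

\begin{corollary}\label{cor}
Let $f_1,\dots,f_r$ be general forms that minimally generate $I$, with $r\ge e$. The conclusions of the theorem hold in each of the following cases:
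\begin{enumerate}[\quad\rm(1)]
\item All the forms have degree $d$, and $\mu_{2d-1}$ is injective or $\mu_{2d-2}$ is surjective.
\item One has $\delta>s$, and $2d_i=s+2=\delta+1$ holds for at most one index $i$.
\end{enumerate}
The inequality $\delta>s$ holds whenever the forms are semi-regular.
\end{corollary}

\begin{proof}
(1) If $\mu_{2d-1}$ is injective, then so is $\mu_j$ for $j<2d$, and $\delta\ge2d$. If $\mu_{2d-2}$ is surjective, then $s+2<2d$.

(2) A pair $i<j$ violating the hypothesis of the theorem would satisfy
$$s+2\le\delta+1\le 2d_i\le d_i+d_j\le s+2\,.$$

Finally, for semi-regular forms, multiplication by $f_i$ into the component of degree $j\le s$ of $Q/(f_1,\dots,f_{i-1})$ is not surjective, so it is injective. By induction on $i$, the first Koszul homology vanishes in degrees at most $s$.
\end{proof}

\begin{remark}\label{noci}
Assume that all the forms have degree $d$, that $r>e$, and that $\delta\ge2d$. The space $\pi^3(R)$ is then nonzero, and it lies in internal degrees at least $2d$. Products of cohomological degree $3$ of elements of $\Ext^1_R(k,k)$ and $\Ext^2_R(k,k)$ have internal degree at most $d+1$. Hence the Yoneda algebra is not generated in degrees $1$ and $2$. By \cite[Theorem 1]{HS}, the map $R\to R/\fm^d$ is not Golod.

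If $r\ge e+2$, then there is no Golod homomorphism $P\to R$ with $P$ a complete intersection. Indeed, a decomposable element of $A$ of homological degree $2$ and internal degree $2d$ is a $k$-linear combination of the products $X_iX_j$. No nonzero such combination is a cycle, so $[\pi^2(R),\pi^2(R)]=0$. A Golod homomorphism induces a surjection $\pi^*(R)\to\pi^*(P)$ with free kernel, see \cite{AvGolod}. Since $\dim_k\pi^2(P)\le\dim_k\pi^1(P)\le e$, this kernel would contain two independent commuting elements of degree $2$, which is impossible.
\end{remark}

\section{Syzygies of low degree}

We now study the two maps in Corollary \ref{cor}(1), and then prove Theorem 2. Their ranks for general forms are unchanged by field extension, so in computing them we take $k$ algebraically closed. For other ranges in which these ranks are known, see Nenashev \cite{Ne}.

A space spanned by monomials is {\it strongly stable} if it is closed under replacing a factor $x_j$ of a monomial with $x_i$, for $i<j$. The first lemma is a dimension count on catalecticant varieties; compare \cite{IK}.

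\begin{lemma}\label{count}
Let $f_1,\dots,f_r$ be general forms of degree $d$, and let $a\ge0$. There exist strongly stable subspaces $U\subseteq Q_a$ and $W\subseteq Q_d$, of the same codimension $\rho$, such that
$$\dim R_{a+d}\le\codim UW-r\rho\qquad\text{and}\qquad\dim\Ker\mu_{a+d}\le r\dim U-\dim UW\,.$$
\end{lemma}

\begin{proof}
For $\varphi\in Q_{a+d}^*$, let $U_\varphi$ and $W_\varphi$ be the left and right kernels of the pairing $(u,w)\mapsto\varphi(uw)$ on $Q_a\times Q_d$. Let $\mathcal X_\rho$ be the locus where this pairing has rank $\rho$. There both kernels have codimension $\rho$. A tangent vector to $\mathcal X_\rho$ at $\varphi$ vanishes on $U_\varphi W_\varphi$, so
$$\dim_\varphi\mathcal X_\rho\le\codim U_\varphi W_\varphi\,.$$

Consider the algebraic set $\mathcal Z$ of tuples $(\varphi,f_1,\dots,f_r)$ with all $f_i\in W_\varphi$. Its fiber over a general tuple of forms is $R_{a+d}^*$. Its fiber over $\varphi\in\mathcal X_\rho$ has dimension $r(q_d-\rho)$. Hence, for some $\rho$ and some $\varphi\in\mathcal X_\rho$,
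$$rq_d+\dim R_{a+d}\le\dim\mathcal Z\le\codim U_\varphi W_\varphi+r(q_d-\rho)\,.$$
Let $U$ and $W$ be the initial spaces of $U_\varphi$ and $W_\varphi$ in general coordinates. They are strongly stable, see \cite[\S15.9]{Ei}, and $\dim UW\le\dim U_\varphi W_\varphi$. This gives the first inequality. The second is equivalent to it, because
$$\dim\Ker\mu_{a+d}=rq_a-q_{a+d}+\dim R_{a+d}\,.\qedhere$$
\end{proof}

\begin{proposition}\label{alldeg}
For $r$ general forms of degree $d\ge2$ the following hold:
\begin{enumerate}[\quad\rm(1)]
\item If $r\le\frac{e-1}{e+d-1}\cdot\frac{q_{2d-1}}{q_{d-1}}$, then $\mu_{2d-1}$ is injective.
\item If $r\ge\frac{q_{2d-2}}{q_{d-2}}+\frac{q_{2d-2}}{q_d}$, then $\mu_{2d-2}$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$, $U$, $W$, $\rho$ be as in Lemma \ref{count}. Choose a point $t$ uniformly from the simplex $0=t_0\le t_1\le\dots\le t_e=1$. Then draw $a+d$ variables independently, taking $x_i$ with probability $t_i-t_{i-1}$. Let $u$ be the product of the first $a$ of them, and $w$ the product of the others. By Dirichlet's integral, each of $u$, $w$, $uw$ is uniformly distributed among the monomials of its degree.

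If $uw\notin UW$, then $u\notin U$ or $w\notin W$. Thus
$$\frac{\codim UW}{q_{a+d}}\le\frac\rho{q_a}+\frac\rho{q_d}\,.$$
For $a=d-2$, this inequality and Lemma \ref{count} prove (2).

Given $t$, the events $u\in U$ and $w\in W$ are independent. By strong stability, their conditional probabilities are nondecreasing functions of $t_1,\dots,t_{e-1}$. The simplex is closed under coordinatewise maximum and minimum. For the uniform measure on such a set, nondecreasing functions are nonnegatively correlated; this is the continuous FKG inequality, see \cite{KR}. Therefore
$$\frac{\dim UW}{q_{a+d}}\ge\frac{\dim U}{q_a}\cdot\frac{\dim W}{q_d}\,.$$
For $a=d-1$ we have $\dim W\ge q_d-q_{d-1}=\frac{e-1}{e+d-1}\,q_d$. The hypothesis of (1) then gives $\dim UW\ge r\dim U$, and Lemma \ref{count} applies.
\end{proof}

When $d$ is large we use the Brunn--Minkowski inequality instead, thickening sets of lattice points as in Green and Tao \cite{GT}.

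\begin{proposition}\label{bm}
Fix $e\ge3$. For all sufficiently large $d$ and all $r<2^{e-1}$, the map $\mu_{2d-1}$ is injective for $r$ general forms of degree $d$.
\end{proposition}

\begin{proof}
Set $m=e-1$. Implied constants below depend only on $m$. If $\mu_{2d-1}$ is not injective, then Lemma \ref{count}, with $a=d-1$, yields $U$ and $W$ such that
\begin{equation}\label{small}
\dim UW<(2^m-1)\dim U\,.
\end{equation}
In particular $U\ne0$, so $2^m\dim U>\dim W\ge q_d-q_{d-1}\ge d^{m-1}/(m-1)!$. The space $V=\{v\in Q_{d-1}\mid x_ev\in W\}$ is strongly stable, and $\codim V\le\codim W$. Hence $\dim V\ge\dim U$.

Encode a monomial $x^\alpha$ of given degree by the nondecreasing sequence
$$(\alpha_e,\ \alpha_e+\alpha_{e-1},\ \dots,\ \alpha_e+\dots+\alpha_2)\in\mathbb N^m\,.$$
Multiplication becomes addition, and $x_e$ becomes $(1,\dots,1)$. Strongly stable spaces become sets of nondecreasing sequences that are closed downward in the coordinatewise order. We regard $U$, $V$ and the strongly stable space $UW$ as such sets.

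Let $\widetilde U\subseteq\{0,\dots,d-1\}^m$ consist of all rearrangements of the elements of $U$. It is closed downward in $\mathbb N^m$. Fix $i\ne j$. There are $O(d^{m-3/2})$ points $y\in\widetilde U$ with $y_i=y_j<\sqrt d$. There are at most $\#\widetilde U/\sqrt d$ such points with $y_i=y_j\ge\sqrt d$. Indeed, a line parallel to the $i$th axis contains at most one of them, and if it does, then it contains more than $\sqrt d$ points of $\widetilde U$. Thus only $O(\dim U/\sqrt d)$ elements of $U$ have a repeated entry. The same argument applies to $V$, and we get
$$\min\{\#\widetilde U,\#\widetilde V\}\ge\big(1-O(d^{-1/2})\big)\,m!\,\dim U\,.$$

Let $\mathcal U$ be the set of nondecreasing $y\in\mathbb R^m$ with $\lfloor y\rfloor\in U$, and define $\mathcal V$ likewise. Their volumes are $\#\widetilde U/m!$ and $\#\widetilde V/m!$. If $y\in\mathcal U+\mathcal V$, then $\lfloor y\rfloor$ is nondecreasing, and it is bounded above by $u+v+(1,\dots,1)$ for some $u\in U$ and $v\in V$. Hence $\lfloor y\rfloor\in UW$. The Brunn--Minkowski inequality now gives
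$$\dim UW\ge\operatorname{vol}(\mathcal U+\mathcal V)\ge2^m\big(1-O(d^{-1/2})\big)\dim U\,.$$
For large $d$ this contradicts \eqref{small}.
\end{proof}

The remaining values of $r$ are handled by a degeneration modeled on that of theta series. In the next lemma the degrees $d_i$ are arbitrary nonnegative integers.

\begin{lemma}\label{theta}
Let $\ve_1,\dots,\ve_r\in\mathbb Z^e$. Assume that every monomial of degree $j$ can be written as $x^\alpha x^\beta$ with $\deg x^\beta=d_i$ and $\beta-\alpha=\ve_i$ for some $i$. Then $\mu_j$ is surjective for general forms of degrees $d_1,\dots,d_r$.
\end{lemma}

\begin{proof}
For $\tau\ne0$ take $f_i=\sum_\beta\tau^{2\beta\cdot\beta-2\beta\cdot\ve_i}x^\beta$, the sum being over all monomials of degree $d_i$. We have
$$\|\beta-\alpha-\ve_i\|^2=(2\beta\cdot\beta-2\beta\cdot\ve_i)+(2\alpha\cdot\alpha+2\alpha\cdot\ve_i+\ve_i\cdot\ve_i)-\|\alpha+\beta\|^2\,.$$
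So, after rescaling the monomial bases of the source and target of $\mu_j$, the element $x^\alpha f_i$ becomes
$$\sum_\beta\tau^{\|\beta-\alpha-\ve_i\|^2}x^{\alpha+\beta}\,.$$
By hypothesis, these elements span $Q_j$ when $\tau=0$. They therefore span it for some $\tau\ne0$.
\end{proof}

\begin{proposition}\label{fill}
If $e\ge5$, $d\ge2$ and $r\ge2^{e-1}$, then $\mu_{2d-2}$ is surjective for $r$ general forms of degree $d$.
\end{proposition}

\begin{proof}
We may take $r=2^{e-1}$ and index the forms by the subsets $S\subseteq\{1,\dots,e\}$ of even size. For $S\ne\emptyset$ choose $\ve_S\in\{0,\pm1\}^e$ with support $S$ and coordinate sum $2$. Arrange that its first coordinate is $-1$ whenever $1\in S$ and $\#S\ge4$. Set $\ve_\emptyset=(2,0,\dots,0)$.

Let $x^\lambda$ have degree $2d-2$, and let $S$ be the set of indices $i$ with $\lambda_i$ odd. The vectors $\alpha=(\lambda-\ve_S)/2$ and $\beta=(\lambda+\ve_S)/2$ give a factorization as in Lemma \ref{theta}, unless $S=\emptyset$ and $\lambda_1=0$. The exceptions are covered by the other $e-1$ rearrangements of $\ve_\emptyset$. Thus, in any number $e$ of variables,
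\begin{equation}\label{crude}
\text{$2^{e-1}+e-1$ general forms of degree $d$ generate $Q_{2d-2}$.}
\end{equation}

To remove the extra forms, we degenerate only in $x_1$. Set $Q'=k[x_2,\dots,x_e]$, let $b_S$ be the first coordinate of $\ve_S$, and take
$$f_S=\sum_{v=0}^d\tau^{2v^2-2vb_S}x_1^vf_{S,v}\qquad\text{with $f_{S,v}\in Q'_{d-v}$ general.}$$
Rescale as in the proof of Lemma \ref{theta}. For $h\in Q'_{d-2-u}$, the element $x_1^uhf_S$ becomes
$$\sum_{v=0}^d\tau^{(v-u-b_S)^2}x_1^{u+v}hf_{S,v}\,.$$
When $u=0$ and $b_S=-1$, divide it once more by $\tau$. At $\tau=0$ we obtain all elements $x_1^{u+v}hf_{S,v}$ with $v=u+b_S$, and also the elements $hf_{S,0}$ with $b_S=-1$. It suffices to show that they span $x_1^lQ'_{2d-2-l}$ for each $l$.

For $l\ge1$ there are no exceptional monomials with $\lambda_1=l$. The claim then follows from Lemma \ref{theta}, applied in $Q'$ to the forms $f_{S,v}$ with $2v=l+b_S$ and to the vectors $\ve_S$ with their first coordinates deleted.

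For $l=0$ we have at our disposal the forms $f_{S,0}$ with $b_S\le0$. There are $2^{e-1}-e$ of them. Since $e\ge5$, this number is at least $2^{e-2}+e-2$, and we conclude by \eqref{crude} in $e-1$ variables.
\end{proof}

\begin{proof}[Proof of Theorem {\rm 2}]
Assume first that all the forms have degree $d$. If $r\ge q_d$, then $I=\fn^d$, and Corollary \ref{cor}(1) applies to $q_d$ of the forms. Otherwise the forms minimally generate $I$, and we again use Corollary \ref{cor}(1). Its hypothesis holds in case (1) by Propositions \ref{bm} and \ref{fill}. It holds in case (2) by Proposition \ref{alldeg}. It holds in case (3) by \ref{general}(1), since $re\le q_3$.

(4) We may assume $r>e$, as $\delta=\infty$ when $r=e$. Divide the indices into $r-e$ groups so that the sum of the numbers $d_i-1$ over each group is at least $4d_r$. This can be done greedily, keeping the sum below $5d_r$ in each group but the last. Assign to a group of size $p$ its own set of $p-1$ variables. This uses exactly $e$ variables. In each group take the forms of \ref{general}(2).

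The first Koszul homology of each group vanishes in degrees at most $2d_r$. By the K\"unneth formula the same is true for all $r$ forms together, and by semicontinuity it is true for general forms. Thus $\delta>2d_r$. In particular the forms minimally generate $I$, and Theorem \ref{main} applies.

(5) If the forms do not minimally generate $I$, then $R$ is defined by $e$ general forms, and Theorem \ref{main} applies with $\delta=\infty$. Otherwise \ref{general}(2) gives $2s<\Sigma+1<2\delta$, so $\delta>s$. If $2d_i=s+2=\delta+1$, then these inequalities force $\Sigma=2s=4(d_i-1)$. Hence Corollary \ref{cor}(2) applies.
\end{proof}

\begin{remark}\label{open}
For forms of one degree $d$, Fr\"oberg's conjecture would reduce the values of $r$ not covered by Corollary \ref{cor} to the interval
$$\frac{q_{2d-1}}{q_{d-1}}<r<\frac{q_{2d-2}}{q_{d-2}}\,.$$
This interval contains a problem of a different kind. For quadrics with
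$$\frac{(e+1)(e+2)}6<r<\frac{e^2+2e}4$$
one has $\fm^3=0$, and $R$ is not Koszul by \cite{FL}. By L\"ofwall's formula \cite{Lo}, the series $\Po^R_k(z)$ is rational if and only if the quadratic dual of $R$ has rational Hilbert series. That algebra is the enveloping algebra of a Lie superalgebra with $e$ odd generators and more than $e^2/4$ general quadratic relations. Our methods do not decide the question in this range.
\end{remark}

\end{document}
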